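\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rc}{r_{core}}

\begin{document}

\title{Limits of Algebraic Algorithms on Random Sparse Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random sparse linear system has $n$ unknowns and $m=rn$ equations, each involving $k$ random unknowns. Below the 2-core threshold $\rc(k)$, peeling finds a basic solution (one with at most $m$ nonzero coordinates) in linear time. Solutions persist beyond this threshold, but no linear-time method is known there. The same obstacle underlies the open problem of encoding random regular LDPC codes in linear time.

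We prove that the obstacle is unavoidable for algebraic algorithms over $\mathbb R$ or $\C$. For every $k\ge3$ and $r>\rc(k)$, with high probability every algebraic computation tree that finds a basic solution needs $\Omega(n\log\log n)$ steps. So $\rc(k)$ is the exact threshold for linear time in this model. The same bound holds for systematic encoding of random regular LDPC codes of column degree at least three, for every information set. The bounds are unconditional and allow unlimited preprocessing of the sparsity pattern. They do not cover finite fields or non-systematic encoders.

Our approach is to show that the determinant of every basis has superexponential polar degrees. We find a directed expander inside the basis and degenerate it to a random digraph whose short cycles have a very large incidence minor.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \textbf{pattern} $P$ is a set of positions in an $m\times n$ array. We also view it as a bipartite graph between rows and columns. Given coefficients $a=(a_e)_{e\in P}$, let $A=A(a)$ be the matrix with these entries and zeros elsewhere. A set $S$ of $m$ columns is a \textbf{basis} if the determinant of the submatrix $A_S$ is a nonzero polynomial in $a$.

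A \textbf{basic solution} of $Ax=b$ is a solution with at most $m$ nonzero coordinates. For generic $a$ and $b$ it equals $A_S^{-1}b$, padded with zeros, for some basis $S$. Gaussian elimination returns such a solution, whatever the pivots, when the free unknowns are set to zero. If $m=n$, it is simply the solution.

The kernel of a sparse matrix is a low-density parity-check (LDPC) code \cite{Gal}. A \textbf{systematic encoder} fixes a basis $S$, copies a message $u$ to the coordinates outside $S$ (the information set), and outputs the codeword $x$ with $x_S=-A_S^{-1}A_{S^c}u$.

We study two ensembles with fixed parameters.
\begin{itemize}
\item In $\mathbf P_k(n,r)$, each of $m=\lfloor rn\rfloor$ rows independently chooses $k\ge3$ distinct columns uniformly at random.
\item In $\mathbf P_{j,k}(n)$, where $3\le j\le k$ and $m=jn/k$, the pattern is uniform among those with $j$ positions in each column and $k$ in each row.
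\end{itemize}
We write \textbf{w.h.p.} for ``with probability tending to $1$ as $n\to\infty$''.

A pattern is \textbf{peelable} if every nonempty set of rows has a column that meets exactly one of them. Such a pattern has a triangular basis, so back substitution solves and encodes in linear time. Random regular patterns are not peelable, and neither is $\mathbf P_k(n,r)$ above a threshold $\rc(k)$. It has been open whether a cleverer choice of basis, or an entirely different algorithm, can restore linear time in these cases.

\subsection{Main contribution}

We answer this question negatively for algebraic computation trees over $\mathbb R$ or $\C$. Let $T(P)$ be the least number of steps in which such a tree finds a basic solution for a set of inputs $(a,b)$ of positive measure. The tree may depend arbitrarily on $P$. The model is described in Section \ref{sec:model}.

\begin{theorem}\label{thm:main}
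Let $k\ge3$, $r>0$ and $P\sim\mathbf P_k(n,r)$.
\begin{enumerate}
\item If $r<\rc(k)$, then w.h.p.\ $T(P)=O(n)$.
\item If $r>\rc(k)$, then there is $c>0$ such that w.h.p.\ $T(P)\ge c\,n\log\log n$.
\end{enumerate}
\end{theorem}

The first part is classical and the second is our contribution. The regular ensembles are always on the hard side. They include the $(3,6)$-regular codes and random square systems with three unknowns per equation.

\begin{theorem}\label{thm:regular}
Let $3\le j\le k$ and $P\sim\mathbf P_{j,k}(n)$. There is $c>0$ such that w.h.p.\ $T(P)\ge c\,n\log\log n$. If $j<k$, then w.h.p., for every basis $S$, every algebraic computation tree that performs systematic encoding on a set of inputs $(a,u)$ of positive measure needs $c\,n\log\log n$ steps.
\end{theorem}

We call $\mathbf P_k(n,r)$ with $r>\rc(k)$, and every $\mathbf P_{j,k}(n)$, a \textbf{hard ensemble}. In Theorems \ref{thm:main} and \ref{thm:regular} the coefficients are part of the input. If they too may be preprocessed for free, the same threshold appears for shallow linear circuits.

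\begin{theorem}\label{thm:linear}
Consider linear circuits that map every $b$ to a basic solution of $A(a)x=b$, where the coefficients $a_e\in\C$ are fixed and algebraically independent over $\mathbb Q$.
\begin{enumerate}
\item For $\mathbf P_k(n,r)$ with $r<\rc(k)$, w.h.p.\ there is such a circuit of size $O(n)$ and depth $O(\log\log n)$.
\item For a hard ensemble there is $c>0$ such that, w.h.p., every such circuit of depth at most $h$ has size at least $c\,n\log\log n/\log h$, for all such $a$ and all $h\ge2$.
\end{enumerate}
\end{theorem}

In particular, above the threshold, linear size requires depth $(\log n)^{\Omega(1)}$.

\medskip\noindent\textbf{Note.} The lower bounds for trees apply to any algorithm that uses only field operations and zero tests and works over every field, since it can be run over $\C$. They say nothing about algorithms designed for one finite field, such as Boolean circuits for binary codes. They also leave open the cost of non-basic solutions and non-systematic encoding. We do not claim that $n\log\log n$ is the true order.

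\subsection{Phase transition of random sparse systems}

The 2-core threshold is
\[
\rc(k)=\sup\{r:\ Q>1-e^{-krQ^{k-1}}\text{ for all }Q\in(0,1)\}.
\]
W.h.p.\ $\mathbf P_k(n,r)$ is peelable for $r<\rc(k)$ and is not peelable for $r>\rc(k)$ \cite{Mol}. Below the threshold, peeling in parallel ends after $O(\log\log n)$ rounds w.h.p.\ \cite{JMT}. Over $\mathbb F_2$ the system is random $k$-XORSAT, whose solution space breaks into distant clusters at the same density \cite{AM,IKKM}.

The binary system stays solvable up to a larger threshold $r_{sat}(k)$ \cite{PS}. For $r<r_{sat}(k)$ its matrix has rank $m$ w.h.p., so $P$ has a basis and $T(P)$ is finite. For $k=3$, Theorem \ref{thm:main} therefore gives a solvable phase without linear-time algorithms between $\rc\approx0.818$ and $r_{sat}\approx0.918$.

\subsection{Algebraic algorithms}\label{sec:model}

An \textbf{algebraic computation tree} \cite{Ben,BCS} works with the inputs and with arbitrary constants from the field. Each step performs one of $+,-,\times,\div$, or branches on whether a value is zero or, over $\mathbb R$, on its sign. Each leaf names the output values. We set $T(P)=\infty$ if $P$ has no basis. Because we ask for success only on a set of positive measure, the lower bounds hold even if the inputs are confined to a small ball. By Fubini's theorem they also hold for randomized trees.

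A \textbf{linear circuit} is an acyclic digraph whose wires carry complex constants. Each non-input gate, including each output, computes the weighted sum of its predecessors. The size is the number of wires, and the depth is the length of a longest path.

\subsection{Encoding algorithms}

Spielman \cite{Spi} designed good codes that can be encoded in linear time. For a given LDPC code, Richardson and Urbanke \cite{RU} bring the matrix into triangular form up to a gap $g$, and then encode systematically with $O(n+g^2)$ operations. This is linear for certain irregular ensembles, but their gap is linear in $n$ for the $(3,6)$-regular ensemble. Lu and Moura \cite{LM} claimed a linear-time encoder for all LDPC codes. Dikstein, Dinur and Sivan \cite{DDS} showed that this encoder is incorrect, which left the question open. Theorem \ref{thm:regular} rules out any repair that is systematic and works over every field.

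\subsection{Technique}

Strassen's degree bound \cite{Str} gives nothing when applied to the map $(a,b)\mapsto x$, because its graph is cut out by $m$ quadratic equations. We use the denominators instead. A solver yields a circuit for a nonzero polynomial that vanishes wherever $\det A_S$ does. The Baur--Strassen theorem \cite{BS} bounds the polar degrees of that polynomial. A theorem of Fassarella and Pereira \cite{FP}, which extends work of Dimca and Papadima \cite{DP}, passes the bound to $\det A_S$.

To bound these degrees from below, we expand the determinant over the cycles of a digraph. After a degeneration, the equations that we count become monomial equations indexed by short cycles, and their number of solutions is a minor of the cycle--arc incidence matrix. If linearly many cycles of length $\ell$ are spread evenly, some minor has size $\ell^{\Omega(n)}$. This step adapts the spectral and trace arguments of Chazelle \cite{Cha} and Chazelle and Lvov \cite{CL}. We reach $\ell=\Theta(\log n/\log\log n)$.

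The main difficulty is that the algorithm chooses $S$, so the digraph is not random. We show that it always contains a large directed expander. Inside the expander we build small strongly connected hubs with linearly many links between them. We leave enough room to connect the hubs according to almost all of any prescribed permutation, and we choose that permutation at random ourselves. The pruning used here follows the approach to minors in expanders of \cite{KR,KN}.

\subsection{Related works}

Lipton, Rose and Tarjan \cite{LRT} showed that most sparse graphs have no good elimination order. That bound concerns Gaussian elimination, and other methods do better: Wiedemann's algorithm \cite{Wie} uses $O(n^2)$ field operations. Lower bounds for all multiples of a polynomial were studied by Baur and Halupczok \cite{BH}. The dependence on depth in Theorem \ref{thm:linear} is in the spirit of Shoup and Smolensky \cite{SS}. We know of no earlier superlinear bound for these random ensembles against unrestricted algebraic computation trees.

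\section{Expansion inside the bases}\label{sec:expansion}

Unspecified constants depend only on the parameters of the ensemble. We begin with two properties of the random pattern, which are proved in Appendix \ref{app:random}.

\begin{lemma}\label{lem:core}
For a hard ensemble there is $\varepsilon>0$ such that, w.h.p., deleting at most $\varepsilon n$ rows never leaves a peelable pattern.
\end{lemma}

For $F\subseteq P$, the \textbf{components} of $F$ are those of the graph on all rows and columns with edge set $F$. The \textbf{type} of a position is the ordered pair formed by the component of its row and the component of its column.

\begin{lemma}\label{lem:scatter}
For either ensemble and every $\eta>0$, there is $\beta\in(0,1)$ such that w.h.p.\ the following hold for all $F\subseteq P$.
\begin{enumerate}
\item If each component has at most $\beta n$ columns, then fewer than $\eta n$ positions outside $F$ have both ends in one component.
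\item If each component has at most $n^{1/3}$ vertices, then the number of positions outside $F$ exceeds the number of their types by less than $\eta n$.
\end{enumerate}
\end{lemma}

Let $S$ be a basis. Since $\det A_S\ne0$, the pattern contains a perfect matching between the rows and $S$, and we fix one. Define a digraph $D_S$ on the rows, with an arc $i\to i'$ when $i\ne i'$ and row $i$ meets the column matched to $i'$. Its arcs are the non-matching positions of $A_S$.

For a vertex set $X$, let $N^+(X)$ and $N^-(X)$ be its out-neighbors and in-neighbors outside $X$. A digraph is an \textbf{$\alpha$-expander} if $|N^+(X)|,|N^-(X)|\ge\alpha|X|$ whenever $X$ contains at most $3/4$ of the vertices.

\begin{lemma}\label{lem:expander}
For a hard ensemble there are $\alpha,\beta\in(0,1)$ such that, w.h.p., for every basis $S$ the digraph $D_S$ has an induced $\alpha$-expander on more than $\beta n$ vertices.
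\end{lemma}

\begin{proof}
Take $\varepsilon<1$ from Lemma \ref{lem:core} and $\beta$ from Lemma \ref{lem:scatter} with $\eta=\varepsilon/2$. Put $\alpha=\varepsilon/(2+2\log_{4/3}(1/\beta))$. Suppose there is no such expander.

Start with all $m\le n$ vertices in one piece. A piece $X$ with $|X|>\beta n$ contains a set $Z$ with $|Z|\le3|X|/4$ that has fewer than $\alpha|Z|$ out-neighbors in $X$, or fewer than $\alpha|Z|$ in-neighbors in $X$. Delete these neighbors and split what remains of $X$ into $Z$ and the rest. Repeat until all pieces have size at most $\beta n$. Every surviving directed cycle lies inside one piece. Charge each deletion to the vertices of $Z$. A vertex is charged at most $1+\log_{4/3}(1/\beta)$ times, so at most $\varepsilon n/2$ vertices are deleted.

Let $F$ consist of the matching and a maximal spanning forest of each piece, ignoring directions. By Lemma \ref{lem:scatter}(1), fewer than $\varepsilon n/2$ arcs inside the pieces are not in $F$. Deleting their tails makes $D_S$ acyclic. Now every nonempty set of remaining rows contains a source, whose matched column meets no other row of the set. The remaining rows are thus peelable, contradicting Lemma \ref{lem:core}.
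\end{proof}

A \textbf{hub} is a set of at least two vertices that induces a strongly connected digraph. The next lemma is deterministic and is proved in Appendix \ref{app:embed}.

\begin{lemma}\label{lem:embed}
For every $\alpha\in(0,1)$ there is $\gamma>0$ with the following property. Every $\alpha$-expander on $n$ vertices, with $n$ large, contains disjoint hubs $U_1,\dots,U_p,V_1,\dots,V_p$ of size $O(\log^4n)$ such that, for some $d=\Theta(\log^4n)$ with $pd=\Theta(n)$:
\begin{enumerate}
\item There are at least $\gamma pd$ vertex-disjoint paths of length $O(1)$, called \textbf{links}. Each goes from some $U_u$ to some $V_v$ and has its interior outside these $2p$ hubs. Each hub meets at most $d$ links.
\item For every permutation $\pi$ of $[p]$ there are paths from $V_v$ to $U_{\pi(v)}$, called \textbf{routes}, for all but at most $p/\log^2p$ indices $v$. Their interiors are disjoint from each other, from the $2p$ hubs and from the links.
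\end{enumerate}
The implicit constants depend only on $\alpha$.
\end{lemma}

\section{Preparation of the degree method}\label{sec:degree}

\subsection{Logarithmic systems}

For a nonzero complex polynomial $f$ in variables $(a_e)_{e\in E}$, write $\Lambda f=(a_e\partial_ef/f)_{e\in E}$.

\begin{definition}
A \textbf{logarithmic system} for $f$ fixes the variables outside a set $J\subseteq E$ and imposes $|J|$ affine-linear equations on $\Lambda f$. A solution is \textbf{simple} if $f\ne0$ there and the Jacobian of the system is invertible. We let $\nu(f)$ be the largest number of simple solutions of such a system.
\end{definition}

A \textbf{specialization} of $f$ multiplies the variables in a set $E_0$ by nonzero constants, replaces the other variables by constants, and multiplies the result by a nonzero constant.

\begin{lemma}\label{lem:limit}
If specializations $f_t$ of $f$, all with the same $E_0$, converge coefficientwise to $f_0\ne0$, then $\nu(f_0)\le\nu(f)$.
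\end{lemma}

\begin{proof}
The vector $\Lambda f_t$ is a subvector of $\Lambda f$ evaluated at the substituted point, so $\nu(f_t)\le\nu(f)$. By the implicit function theorem, simple solutions of a system for $f_0$ persist in the same system for $f_t$ near the limit.
\end{proof}

\subsection{Fast algorithms give few solutions}

We use B\'ezout's inequality in the following form \cite[Chapter 8]{BCS}. The irreducible components of a set defined by equations of degree at most $h$ in $M$ variables have total degree at most $h^M$. Total degree does not increase under linear sections or linear projections.

Let $G$ be a nonconstant homogeneous polynomial in $N+1$ variables. Let $\Gamma_G\subseteq\mathbb P^N\times\mathbb P^N$ be the closure of the graph of $\nabla G$. For $0\le i\le N$, the \textbf{polar degree} $\delta_i(G)$ is the number of points of $\Gamma_G$ on $N-i$ generic hyperplanes in the first factor and $i$ generic hyperplanes in the second.

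\begin{theorem}[Fassarella and Pereira {\cite[Section 5]{FP}}]\label{thm:FP}
The polar degrees of $G$ depend only on its zero set, and they do not decrease when $G$ is multiplied by a coprime homogeneous polynomial. Hence $\delta_i(G_0)\le\delta_i(G)$ for all $i$ whenever $G$ vanishes on the zero set of a nonconstant homogeneous polynomial $G_0$.
\end{theorem}

\begin{lemma}\label{lem:multiple}
Let $f\ne0$ be homogeneous in $N$ variables. Suppose that $g\ne0$ vanishes on the zero set of $f$ and has a division-free circuit with $T$ gates. Then $\nu(f)\le2^{O(T+N)}$.
\end{lemma}

\begin{proof}
Put $G_0=zf(a)$ and $G=z^{1+\deg g}g(a/z)$. Theorem \ref{thm:FP} gives $\delta_i(G_0)\le\delta_i(G)$.

At $z=1$ we have $\nabla G_0=(f,\nabla f)$. Each equation of a logarithmic system, and each condition fixing a variable, is therefore a bilinear equation on $\Gamma_{G_0}$. Simple solutions are isolated points of the resulting intersection. B\'ezout's inequality in the Segre embedding gives
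\[
\nu(f)\le\sum_{i=0}^N\binom Ni\delta_i(G_0)\le2^N\max_i\delta_i(G).
\]
By genericity, the points counted by $\delta_i(G)$ lie in the open set where $z\ne0$ and $g\ne0$. At $z=1$,
\[
\nabla G=\big((1+\deg g)g-a\cdot\nabla g,\ \nabla g\big).
\]
By \cite{BS}, this vector has a circuit with $O(T+N)$ gates. Introduce one unknown for each gate. The counted points become isolated solutions of equations of degree at most two in $O(T+N)$ unknowns, so $\delta_i(G)\le2^{O(T+N)}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $P$ be a pattern from one of our ensembles. If $T(P)\le T$, then $\nu(\det A_S)\le2^{O(T+n)}$ for some basis $S$. If $P$ is $(j,k)$-regular with $j<k$, the same bound holds for every basis $S$ that has a systematic encoder running in $T$ steps on a set of positive measure.
\end{lemma}

\begin{proof}
There are finitely many paths of length at most $T$ and finitely many sets of $m$ columns. So one path succeeds on a set of positive measure with its output supported on one set $S$. Along this path the outputs are rational functions, and identities that hold on a set of positive measure hold identically. Thus $A_Sx_S=b$ identically, and $S$ is a basis.

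Keep numerators and denominators separately along the path. The product $g\ne0$ of the output denominators has a division-free circuit with $O(T+n)$ gates, and $gx_S$ is a polynomial vector with $A_S(gx_S)=gb$. If $A_S(a)$ is singular, then $g(a,b)=0$ for all $b$ outside its range, hence for all $b$. Fix all variables except the entries of $A_S$ so that $g$ stays nonzero, and apply Lemma \ref{lem:multiple}.

For an encoder we get $A_S(gx_S)=-gA_{S^c}u$ in the same way. Let $\varphi$ be an irreducible factor of $\det A_S$, and choose a column containing a variable of $\varphi$. Every nonempty set $I$ of rows meets at least $k|I|/j>|I|$ columns. By Hall's theorem, some maximal minor avoiding the chosen column is nonzero, and $\varphi$ cannot divide that minor. So at a generic point of $\{\varphi=0\}$ the matrix $A$ has rank $m$, while $A_S$ does not. For generic $u$, the vector $A_{S^c}u$ is then outside the range of $A_S$, which forces $g=0$. Thus $g$ vanishes wherever $\det A_S$ does, and we finish as before.
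\end{proof}

\begin{lemma}\label{lem:circuit}
Suppose $A_S$ has $N$ nonzero entries, algebraically independent over $\mathbb Q$. If a linear circuit of size $s$ and depth at most $h$ computes $A_S^{-1}$, then $\nu(\det A_S)\le(h+1)^{2N+s}$.
\end{lemma}

\begin{proof}
Replace the wire constants by unknowns $w$. The circuit then computes a matrix $R(w)$ whose entries are integer polynomials of degree at most $h$. Consider the variety of triples $(a,w,\xi)\in\C^{2N+s}$ with
\[
A_S(a)R(w)=I,\qquad \xi_e=a_eR(w)_{i'i}\quad\text{for each position }e=(i,i').
\]
It has total degree at most $(h+1)^{2N+s}$, and on it $\xi=\Lambda(\det A_S)$. Its projection to the $a$ coordinates is defined over $\mathbb Q$ and contains an algebraically independent point, so it is Zariski dense. Hence the closure of the graph of $\Lambda(\det A_S)$ has degree at most $(h+1)^{2N+s}$. Simple solutions are isolated points of a linear section of this closure.
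\end{proof}

\subsection{Contraction of hubs}

For a digraph $H$, with loops allowed, let $M_H(y)$ be its adjacency matrix with a variable $y_e$ on each arc $e$. Put
\[
f_H(y)=\det(I-M_H(y)),\qquad \nu(H)=\nu(f_H).
\]
Setting the matching entries to $1$ and negating the others turns $\det A_S$ into $f_{D_S}$. Setting variables to zero passes to a subgraph. By Lemma \ref{lem:limit}, every subgraph $D$ of $D_S$ therefore satisfies $\nu(D)\le\nu(\det A_S)$.

\begin{lemma}\label{lem:contract}
Let $H$ be a digraph without loops or parallel arcs. Suppose $D$ contains disjoint hubs indexed by the vertices of $H$ and, for each arc of $H$, a path between the corresponding hubs. Suppose the interiors of these paths are disjoint from each other and from the hubs. Then $\nu(H)\le\nu(D)$.
\end{lemma}

\begin{proof}
On each hub choose an irreducible stochastic matrix $Q$ supported on its arcs, with stationary distribution $\mu$. Give these arcs the weights $(1-t)Q$, where $0<t<1$. Since $1$ is a simple eigenvalue of $Q$, as $t\to0$ we have
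\[
(I-(1-t)Q)^{-1}_{vu}=\mu(u)/t+O(1).
\]
Let $(u_e,v_e)$ be the first arc of the path for $e$, and give it the weight $ty_e/\mu(u_e)$. Give the other path arcs weight $1$, and all remaining arcs weight $0$.

Let $M_0$ be this weight matrix without the first arcs. It has spectral radius less than $1$. Sylvester's identity $\det(I-BC)=\det(I-CB)$ shows that the specialized $f_D$, divided by $\det(I-M_0)$, equals $\det(I-K)$, where
\[
K_{ee'}=(I-M_0)^{-1}_{v_eu_{e'}}\cdot\frac{ty_{e'}}{\mu(u_{e'})}.
\]
A walk in $M_0$ from $v_e$ follows its path into a hub and stays there. So $K_{ee'}$ tends to $y_{e'}$ if the head of $e$ is the tail of $e'$, and is $0$ otherwise. By Sylvester's identity again, $\det(I-K)$ tends to $f_H$. Now apply Lemma \ref{lem:limit}.
\end{proof}

\subsection{Short cycles give many solutions}

All cycles are directed and simple, and we identify a cycle with its incidence vector on the arcs. Let $H$ have $N$ arcs, numbered $0,\dots,N-1$, and give arc $e$ the weight $w_e=2^N+2^e$. Distinct cycles then have distinct weights, and shorter cycles are lighter. Scan the cycles by increasing weight, keeping each one that is linearly independent of its predecessors. We call the kept cycles $C_1,C_2,\dots$ the \textbf{greedy cycles}.

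\begin{lemma}\label{lem:greedy}
The absolute value of every minor of the incidence matrix of the greedy cycles is at most $\nu(H)$.
\end{lemma}

\begin{proof}
Choose linear forms $\phi_i$ with $\phi_i(C_{i'})=1$ for $i'=i$ and $\phi_i(C_{i'})=0$ otherwise. Then $\phi_i$ vanishes on all cycles lighter than $C_i$. We have
\[
f_H=\sum_{\mathcal K}(-1)^{|\mathcal K|}\prod_{C\in\mathcal K}y^C,
\]
where $\mathcal K$ runs over collections of vertex-disjoint cycles and $y^C=\prod_{e\in C}y_e$. In $\phi_i(f_H\Lambda f_H)$, the term of $\mathcal K$ is multiplied by $\sum_{C\in\mathcal K}\phi_i(C)$. If this is nonzero, then either $\mathcal K=\{C_i\}$ or $\mathcal K$ has total weight greater than $w(C_i)$. Substitute $y_e=t^{w_e}z_e$. As $t\to0$, locally uniformly in $z$,
\[
f_H\to1,\qquad t^{-w(C_i)}\phi_i(\Lambda f_H)\to-z^{C_i}.
\]
Consider a nonzero minor $\Delta$ with rows $I$ and columns $J$. Fix $z_e=1$ for $e\notin J$, and impose $\phi_i(\Lambda f_H)=-t^{w(C_i)}$ for $i\in I$. The limiting system is $z^{C_i}=1$ for $i\in I$. By the Smith normal form it has exactly $|\Delta|$ solutions in $(\C^*)^J$, each with invertible Jacobian. These persist for small $t\ne0$.
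\end{proof}

View $Y\subseteq[p]\times[p]$ as a bipartite graph. For a permutation $\pi$, let $H(Y,\pi)$ be the digraph on $[p]$ with arcs $u\to\pi(v)$ for $(u,v)\in Y$. The following lemma is proved in Appendix \ref{app:perm}.

\begin{lemma}\label{lem:perm}
For every $K\ge1$ there is $c>0$ such that the following holds for large $p$. Let $Y$ have maximum degree at most $d$, where $\log^2p\le d\le\log^5p$ and $|Y|\ge pd/K$. Then some permutation $\pi$ satisfies
\[
\nu\big(H(Y,\pi)-Z\big)\ge\exp(c\,|Y|\log\log p)
\]
for every $Z\subseteq[p]$ with $|Z|\le p/\log^2p$.
\end{lemma}

\section{Proof of main theorems}

All three lower bounds follow from one statement about all bases.

\begin{lemma}\label{lem:all}
For a hard ensemble there is $c>0$ such that, w.h.p., every basis $S$ satisfies
\[
\nu(\det A_S)\ge\exp(c\,n\log\log n).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:expander} gives an $\alpha$-expander $D\subseteq D_S$ on $\Theta(n)$ vertices. Apply Lemma \ref{lem:embed} to $D$. Choose $\eta>0$, depending only on the ensemble, so that $\eta n\le\gamma pd/2$. Assume that Lemma \ref{lem:scatter}(2) holds for this $\eta$.

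Let $F$ consist of the matching, the arcs inside the $2p$ hubs, and all arcs of the links except their last arcs. Each component of $F$ has $O(\log^4n)$ vertices and contains at most one of these hubs. The last arcs of the links lie outside $F$, and links joining the same pair of hubs have last arcs of the same type. So the links join at least $\gamma pd/2$ distinct pairs $(U_u,V_v)$. Keep one link for each such pair, and let $Y$ be the set of these pairs $(u,v)$.

Take $\pi$ from Lemma \ref{lem:perm} with $K=2/\gamma$, and take the routes for $\pi$ from Lemma \ref{lem:embed}. Let $Z$ be the set of $\pi(v)$ for which $v$ has no route. Let $H'$ be the digraph on the $2p$ hubs whose arcs are the kept links and the routes. Lemma \ref{lem:contract} gives $\nu(H')\le\nu(D)\le\nu(\det A_S)$.

Set the variables of the routes to $1$. Then $f_{H'}$ takes the form
\[
\det\begin{pmatrix}I&-M\\-\Pi&I\end{pmatrix}=\det(I-M\Pi),
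\]
where $M$ holds the variables of $Y$ and $\Pi$ is the partial permutation matrix of the routes. The matrix $M\Pi$ is the variable adjacency matrix of $H(Y,\pi)$ with the columns in $Z$ set to zero. So this determinant is $f_{H(Y,\pi)-Z}$, and Lemma \ref{lem:limit} gives $\nu(H(Y,\pi)-Z)\le\nu(H')$. Since $|Y|=\Theta(n)$ and $p=\Theta(n/\log^4n)$, the claim follows from Lemma \ref{lem:perm}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:regular}]
Below $\rc(k)$ the pattern is peelable w.h.p.\ \cite{Mol}. Back substitution then finds a basic solution in $O(n)$ steps whenever all coefficients are nonzero. For a hard ensemble, Lemmas \ref{lem:tree} and \ref{lem:all} show that a solver or encoder running in $T$ steps satisfies
\[
2^{O(T+n)}\ge\exp(c\,n\log\log n).
\]
Hence $T=\Omega(n\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Below $\rc(k)$, parallel peeling takes $O(\log\log n)$ rounds w.h.p.\ \cite{JMT}. Back substitution in the reverse order of the rounds is a linear circuit of that depth and of size $O(n)$.

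For the lower bound, let $R$ be the matrix computed by a circuit of size $s$. Since $AR=I$ and $Rb$ always has at most $m$ nonzero coordinates, the nonzero rows of $R$ form $A_S^{-1}$ for a basis $S$. Every input has an outgoing wire, so $s\ge m$ and $A_S$ has at most $km\le ks$ nonzero entries. Lemmas \ref{lem:circuit} and \ref{lem:all} give $(2k+1)s\log(h+1)\ge c\,n\log\log n$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} D. Achlioptas and M. Molloy. The solution space geometry of random linear equations. \emph{Random Structures \& Algorithms} 46, 2015.
\bibitem{BH} W. Baur and K. Halupczok. On lower bounds for the complexity of polynomials and their multiples. \emph{Comput. Complexity} 8, 1999.
\bibitem{BS} W. Baur and V. Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.} 22, 1983.
\bibitem{Ben} M. Ben-Or. Lower bounds for algebraic computation trees. \emph{STOC}, 1983.
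\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{Cha} B. Chazelle. A spectral approach to lower bounds with applications to geometric searching. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{CL} B. Chazelle and A. Lvov. A trace bound for the hereditary discrepancy. \emph{Discrete Comput. Geom.} 26, 2001.
\bibitem{DDS} Y. Dikstein, I. Dinur and S. Sivan. The linear time encoding scheme fails to encode. arXiv:2312.16125.
\bibitem{DP} A. Dimca and S. Papadima. Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements. \emph{Ann. of Math.} 158, 2003.
\bibitem{FP} T. Fassarella and J. V. Pereira. On the degree of polar transformations. An approach through logarithmic foliations. \emph{Selecta Math.} 13, 2007. arXiv:0705.1867.
\bibitem{Gal} R. Gallager. Low-density parity-check codes. \emph{IRE Trans. Inform. Theory} 8, 1962.
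\bibitem{IKKM} M. Ibrahimi, Y. Kanoria, M. Kraning and A. Montanari. The set of solutions of random XORSAT formulae. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{JL} S. Janson and M. Luczak. A simple solution to the $k$-core problem. \emph{Random Structures \& Algorithms} 30, 2007.
\bibitem{JMT} J. Jiang, M. Mitzenmacher and J. Thaler. Parallel peeling algorithms. \emph{SPAA}, 2014. arXiv:1302.7014.
\bibitem{KR} J. Kleinberg and R. Rubinfeld. Short paths in expander graphs. \emph{FOCS}, 1996.
\bibitem{KN} M. Krivelevich and R. Nenadov. Complete minors in graphs without sparse cuts. \emph{Int. Math. Res. Not.}, 2021.
\bibitem{LRT} R. Lipton, D. Rose and R. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16, 1979.
\bibitem{LM} J. Lu and J. Moura. Linear time encoding of LDPC codes. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{Mol} M. Molloy. Cores in random hypergraphs and Boolean formulas. \emph{Random Structures \& Algorithms} 27, 2005.
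\bibitem{PS} B. Pittel and G. Sorkin. The satisfiability threshold for $k$-XORSAT. \emph{Combin. Probab. Comput.} 25, 2016.
\bibitem{RU} T. Richardson and R. Urbanke. Efficient encoding of low-density parity-check codes. \emph{IEEE Trans. Inform. Theory} 47, 2001.
\bibitem{SS} V. Shoup and R. Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Comput. Complexity} 6, 1997.
\bibitem{Spi} D. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{Str} V. Strassen. Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. \emph{Numer. Math.} 20, 1973.
\bibitem{Wie} D. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\end{thebibliography}

\begin{appendices}

\section{Proof of Lemmas \ref{lem:core} and \ref{lem:scatter}}\label{app:random}

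Each row has $k$ \textbf{slots}, and each slot lands in a column. For the regular ensemble we use the configuration model. It is simple with probability bounded away from zero, so statements that hold w.h.p.\ transfer to $\mathbf P_{j,k}(n)$.

\begin{proof}[Proof of Lemma \ref{lem:core} for $\mathbf P_k(n,r)$]
Let the slots land independently and uniformly. Our ensemble is this model conditioned on an event of probability bounded away from zero. Here peelable means that every nonempty set of rows has a column receiving exactly one of its slots.

Fix $r'\in(\rc(k),r)$. We show that $\lfloor r'n\rfloor$ random rows are peelable with probability $e^{-\Omega(n)}$. The lemma then follows, for small $\varepsilon<r-r'$, by a union bound over the $e^{O(\varepsilon\log(1/\varepsilon))n}$ sets of deleted rows.

Since $r'>\rc(k)$, we can choose $0<Q<q<1-e^{-kr'\theta}$ with $\theta=Q^{k-1}$. We use random labels as in \cite{JL}. Throw $L_0=k\lfloor r'n\rfloor$ live points into the columns, and give them independent uniform labels in $[0,1]$. Call a point \emph{marked} if its label is at most $\theta$.

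In each step, select a live point by a rule that ignores the labels. If possible, select one that is the only live point of its column. Form a row from this point and the $k-1$ other live points of largest label, and remove these $k$ points. Given the history, the labels of the live points are exchangeable. Hence the rows form a uniform partition of the points, and the pattern has the correct distribution.

After $t$ steps there are $L_t=L_0-kt$ live points. Let $X_t$ of them be marked, and let $t^*$ be the first time at which $L_t\le q^kL_0$. While $L_t-X_t\ge k$, the $k-1$ partners are unmarked, and the selected point is marked with conditional probability $X_t/L_t$. So $X_t/\prod_{i<t}(1-1/L_i)$, stopped at $t^*$ or when this inequality first fails, is a martingale with bounded increments. The product equals $(1+o(1))(L_t/L_0)^{1/k}$.

Fix a small $\delta>0$. By the Chernoff and Azuma inequalities, with probability $1-e^{-\Omega(n)}$,
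\[
X_t\le(\theta+\delta)L_0(L_t/L_0)^{1/k}
\]
up to the stopping time. Since $\theta<q^{k-1}$, the right side is at most $(1-\Omega(1))L_t$ for $t\le t^*$. So the stopping time is $t^*$, no marked point is a partner before then, and $X_{t^*}\le(\theta+\delta)qL_0$.

Call a marked point \emph{heavy} if its column contains another marked point. By the bounded differences inequality, there are at least $(\theta(1-e^{-kr'\theta})-\delta)L_0$ heavy points with probability $1-e^{-\Omega(n)}$. For small $\delta$ this exceeds $X_{t^*}$, so some heavy point is selected before time $t^*$. The first such point is not alone in its column. By the selection rule, no live point is alone in its column at that moment. The rows formed from the points then alive show that the pattern is not peelable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core} for $\mathbf P_{j,k}(n)$]
For a small constant $\beta_0$ and $u\le\beta_0n$, the expected number of sets of $u$ vertices spanning at least $1.1u$ edges is at most
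\[
\binom{2n}u2^{ku}(2u/n)^{1.1u}\le\big(C(u/n)^{0.1}\big)^u.
\]
The sum over $1\le u\le\beta_0n$ tends to zero, so w.h.p.\ there is no such set.

Let $t=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small, and suppose that deleting $t$ rows leaves a peelable pattern. Peel $2t$ more rows. Each comes with a column that meets no row peeled later or left over. The $3t$ rows and these $2t$ columns span at least $2tj\ge6t>1.1\cdot5t$ edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scatter}]
Expose slots in any fixed order. While at least $\eta n/2$ slots are unexposed, the next one lands in any given column with conditional probability at most $C/n$, where $C$ depends only on $\eta$ and the ensemble.

For (1), fix $F$ and a disjoint set $F'$ of $\lceil\eta n\rceil$ slots. Expose $F$, and then the first half of $F'$. Each slot in this half lands in the component of its row with conditional probability at most $C\beta$. The failure probability is at most $4^{km}(C\beta)^{\eta n/2}$, which tends to zero for small $\beta$.

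For (2), a failure gives a set $F''$ containing one position of each type, and a set $F'$ of $\lceil\eta n\rceil$ further positions, both outside $F$. Fix these three sets of slots and expose $F\cup F''$. At most $kn^{1/3}$ slots of $F''$ have their rows in any one component. So each slot of $F'$ must land in a known set of at most $kn^{2/3}$ columns. The failure probability is at most $8^{km}(Ckn^{-1/3})^{\eta n/2}$, which tends to zero.
\end{proof}

\section{Proof of Lemma \ref{lem:embed}}\label{app:embed}

Let $\cH$ be a family of disjoint vertex sets, and let $R$ be a vertex set disjoint from all of them. A \textbf{block} of $(\cH,R)$ is a union of some members of $\cH$ and a subset of $R$. The pair is \textbf{$(\zeta,\theta)$-out-expanding} if $|N^+(X)\cap R|\ge\zeta|X|$ for every block $X$ with $|X|\le\theta n$. We define in-expanding pairs with $N^-$. Both properties survive the removal of members of $\cH$.

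\begin{lemma}\label{lem:prune}
The following statements hold in an $\alpha$-expander on $n$ vertices, and also with ``in'' in place of ``out''.
\begin{enumerate}
\item Let $\cH$ have union $\Omega$ with $|\Omega|\le\alpha n/100$. Then there is an $(\alpha/2,0.7)$-out-expanding pair $(\cH',R)$ such that $\cH'\subseteq\cH$ covers at least $\alpha|\Omega|/3$ vertices, $R\cap\Omega=\emptyset$ and $|R|\ge0.97n$.
\item Let $(\cH,R)$ be $(\zeta,\theta)$-out-expanding, and let $|W|\le\zeta n/100$. Then there is a $(\zeta/2,\theta-0.02)$-out-expanding pair $(\cH',R')$ such that $\cH'\subseteq\cH$, $R'\subseteq R\setminus W$, and $\cH\setminus\cH'$ covers at most $2|W|/\zeta$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a largest block $B$ of $(\cH,\Omega^c)$ with $|B|\le3n/4$ and $|N^+(B)\setminus\Omega|\le\alpha|B|/2$. Expansion gives $\alpha|B|/2\le|\Omega\setminus B|$. It follows that $|B|\le0.02n$ and
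\[
|\Omega|\le|B|+|\Omega\setminus B|\le(3/\alpha)|\Omega\setminus B|.
\]
Let $\cH'$ consist of the members outside $B$, and let $R=(\Omega\cup B)^c$. For a nonempty block $X$ of $(\cH',R)$ with $|X|\le0.7n$, the maximality of $B$ gives
\[
\frac\alpha2(|B|+|X|)<|N^+(B\cup X)\setminus\Omega|\le\frac\alpha2|B|+|N^+(X)\cap R|.
\]

For (2), take a largest block $B$ of $(\cH,R\setminus W)$ with $|B|\le\theta n$ and $|N^+(B)\cap(R\setminus W)|\le\zeta|B|/2$. Then $\zeta|B|\le\zeta|B|/2+|W|$, so $|B|\le2|W|/\zeta\le0.02n$. Remove $B$ from $(\cH,R\setminus W)$ and use maximality as in (1).
\end{proof}

We will use expanding pairs through the following \textbf{joining argument}. Let $(\cH^+,R^+)$ be $(\zeta,0.6)$-out-expanding and let $(\cH^-,R^-)$ be $(\zeta,0.6)$-in-expanding. Let $X^\pm$ be a member of $\cH^\pm$ or a single vertex of $R^\pm$, with $|X^\pm|=o(n)$. Repeatedly add out-neighbors in $R^+$ to $X^+$, and in-neighbors in $R^-$ to $X^-$. Both sets exceed $0.6n$ after $O_\zeta(\log n)$ rounds, so they share a vertex of $R^+\cap R^-$. Hence there is a walk of length $O_\zeta(\log n)$ from $X^+$ to $X^-$ with interior in $R^+\cup R^-$.

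\begin{proof}[Proof of Lemma \ref{lem:embed}]
Put $s=\lceil\log^4n\rceil$.

\medskip\noindent\textbf{Hubs.} We build disjoint hubs with sizes in $[s,2s]$, one at a time. Let $\cH$ be the current family and $\Omega$ its union, and suppose $|\Omega|<\alpha n/200$. Apply Lemma \ref{lem:prune}(1) in both directions. Then $|R^+\cap R^-|\ge0.94n$. By the joining argument, any two vertices of $R^+\cap R^-$ lie on a closed walk of length $O(\log n)$ that avoids $\Omega$. Fix one such vertex, and add closed walks through it until their union has at least $s$ vertices. This union is a new hub. We stop with $\alpha n/200\le|\Omega|\le\alpha n/100$.

Apply Lemma \ref{lem:prune}(1) once more in both directions, obtaining $(\cH^\pm,R^\pm)$. Put $\rho=\alpha^2/2400$ and $p_0=\lfloor\rho n/s\rfloor$. Each of $\cH^+$ and $\cH^-$ has at least $2p_0$ members. Choose disjoint families $\mathcal V\subseteq\cH^+$ and $\mathcal U\subseteq\cH^-$ of $p_0$ hubs each.

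\medskip\noindent\textbf{Links.} Suppose $|W|\le\alpha\rho n/4$. Outside $W$, a set of size between $\rho n/2$ and $3n/4$ grows by a factor $1+\alpha/2$ when we add its out-neighbors, or its in-neighbors. So any two sets of size at least $\rho n/2$ that avoid $W$ are joined by a path that avoids $W$ and has at most $L=L(\alpha)$ vertices.

Let $\kappa>0$ be small in terms of $\alpha$ and $L$. Put $d=\lfloor\kappa s\rfloor$ and $N_0=\lfloor\kappa p_0d\rfloor$. We choose $N_0$ links from $\mathcal U$ to $\mathcal V$ greedily. At each stage, let $W$ consist of the vertices on earlier links and the hubs of $\mathcal U\cup\mathcal V$ that already meet $d$ links. There are at most $2\kappa p_0$ such hubs, so
\[
|W|\le(L\kappa^2+4\kappa)\rho n\le\alpha\rho n/4.
\]
Both $\bigcup\mathcal U\setminus W$ and $\bigcup\mathcal V\setminus W$ have at least $\rho n/2$ vertices. Take a shortest path from the first to the second that avoids $W$. Its interior avoids all hubs of $\mathcal U\cup\mathcal V$, so it is a valid new link.

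Let $W_1$ be the set of vertices on the links, so that $|W_1|\le LN_0\le\alpha n/200$. Apply Lemma \ref{lem:prune}(2) with $W_1$ to $(\mathcal V,R^+)$ and to $(\mathcal U,R^-)$. Each family loses at most $x=\lfloor4LN_0/(\alpha s)\rfloor$ hubs. Discard exactly $x$ hubs from each family, including the lost ones, together with their links. For small $\kappa$ we have $x\le p_0/2$, and the number of discarded links is at most
\[
2xd\le8L\kappa N_0/\alpha\le N_0/2.
\]
Name the remaining hubs $U_1,\dots,U_p$ and $V_1,\dots,V_p$. At least $\kappa pd/3$ links remain, which proves (1) with $\gamma=\kappa/3$. The hubs $V_v$ belong to an $(\alpha/4,0.68)$-out-expanding pair, and the hubs $U_u$ to an $(\alpha/4,0.68)$-in-expanding pair. In both pairs the set $R$ avoids $\Omega\cup W_1$.

\medskip\noindent\textbf{Routes.} Given $\pi$, we choose routes of length $O(\log n)$ one at a time. The interiors of the earlier routes form a set $W_2$ of size $O(p\log n)=o(n)$. Apply Lemma \ref{lem:prune}(2) with $W_2$ to the two pairs just described. The resulting pairs have parameters $(\alpha/8,0.66)$, and only $O(p\log n/s)=O(p/\log^3n)$ hubs are lost. If more than $p/\log^2p$ indices have no route yet, then for one of them both $V_v$ and $U_{\pi(v)}$ survive. The joining argument gives a route whose interior avoids $\Omega\cup W_1\cup W_2$, and whose length is $O(\log n)$ with a constant depending only on $\alpha$. This proves (2).
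\end{proof}

\section{Proof of Lemma \ref{lem:perm}}\label{app:perm}

All constants in this section depend only on $K$.

\medskip\noindent\textbf{Choice of the length.} Let $\lambda_0=|Y|/p$, and let $\ell$ be the least positive integer with $\lambda_0^{\ell-1}\ge\ell p$. Then $\ell=\Theta(\log p/\log\log p)$, and $\lambda_0^{\ell-1}/(\ell p)\le\lambda_0$ by minimality. Delete edges of $Y$ one at a time, which can only decrease $\nu$. Write $N$ for the current number of edges and $\lambda=N/p$. Each deletion multiplies $\lambda^{\ell-1}$ by $1-o(1)$, and $2^{\ell-1}>2\lambda_0$. So we can stop at some $N\ge|Y|/2$ with
\begin{equation}\label{eq:tune}
\ell N/2\le\lambda^\ell\le\ell N.
\end{equation}
From now on $Y$ denotes the remaining graph. Note that $d\le2K\lambda$ and $\ell/\lambda\to0$.

\medskip\noindent\textbf{First moments.} Choose $\pi$ uniformly at random and put $H=H(Y,\pi)$. A cycle of length $i\le\ell$ is a cyclic sequence $(u_1,v_1),\dots,(u_i,v_i)$ of edges of $Y$, with distinct $u$'s and distinct $v$'s, such that $\pi$ sends each $v$ to the next $u$. A given such sequence is a cycle with probability $(1+o(1))p^{-i}$.

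Call a sequence of $\ell$ edges \emph{clean} if $(u_i,v_{i'})\notin Y$ for all $i\ne i'$. This implies that the $u$'s are distinct and the $v$'s are distinct. If a clean sequence is a cycle, then $H$ has no other arc between its vertices. At most $\ell^2d^2N^{\ell-1}=o(N^\ell)$ sequences are not clean.

Let $\cC$ be the set of clean $\ell$-cycles of $H$, and let $\cD$ be the set of all other cycles of length at most $\ell$. By \eqref{eq:tune},
\begin{equation}\label{eq:first}
N/3\le\E|\cC|\le2N,\qquad \E|\cD|=O(\ell N/\lambda)+o(N)=o(N).
\end{equation}

\medskip\noindent\textbf{Overlaps.} Put $\Sigma=\sum_{C,C'\in\cC}|C\cap C'|^2$, where intersections are sets of arcs. Condition on a fixed clean sequence being a cycle $C$. Let $C'\ne C$ be an $\ell$-cycle that shares $q\ge1$ arcs with $C$. Its other arcs split into $t\ge1$ \emph{ears}, which are paths with ends on $C$ and interior off $C$. The ears determine $C'$. Each ear has length at least two because $C$ is clean, and their lengths sum to $\ell-q$.

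Fix the ends and the lengths of the ears. For an ear of length $i$, there are at most $d$ choices for its first edge, $d$ for its last edge, and $N$ for each other edge. The ear prescribes $i-1$ new values of $\pi$. We have
\[
d^2N^{i-2}p^{-(i-1)}\le4K^2\lambda^i/p.
\]
So the conditional expected number of cycles $C'$ with these ends and lengths is at most $2(4K^2/p)^t\lambda^{\ell-q}$.

If $t=1$, the shared arcs form a path of length $q$ on $C$, for which there are $\ell$ choices. Since $\lambda^\ell\le\ell\lambda p$, these cycles contribute at most
\[
\sum_{q\ge1}q^2\ell\cdot\frac{8K^2}{p}\lambda^{\ell-q}\le8K^2\ell^2\sum_{q\ge1}q^2\lambda^{1-q}=O(\ell^2)
\]
to the conditional expectation of $\sum_{C'}|C\cap C'|^2$. If $t\ge2$, there are at most $\ell^{3t}$ choices of ends and lengths. These cycles contribute at most
\[
2\ell^2\lambda^\ell\sum_{t\ge2}(4K^2\ell^3/p)^t=o(1).
\]
The term $C'=C$ contributes $\ell^2$. With \eqref{eq:first}, we obtain $\E\Sigma\le K_1\ell^2N$ for a constant $K_1$.

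\medskip\noindent\textbf{Choice of $\pi$.} Let $\delta=\delta(p)>0$ tend to zero slowly enough that $\E|\cD|=o(\delta N)$. Then
\[
\E\left[|\cC|-\frac{\Sigma}{12K_1\ell^2}-\frac{|\cD|}{\delta}\right]\ge\frac N5.
\]
Fix a permutation $\pi$ for which the expression in brackets is at least $N/5$. Let $m_e$ be the number of cycles of $\cC$ through the arc $e$. By the Cauchy--Schwarz inequality,
\[
\frac{(\ell|\cC|)^2}{N}\le\sum_em_e^2=\sum_{C,C'\in\cC}|C\cap C'|\le\Sigma\le12K_1\ell^2|\cC|.
\]
Hence $|\cC|\le12K_1N$. For a constant $K_2$ we now have
\[
|\cC|\ge N/5,\qquad \Sigma\le K_2\ell^2N,\qquad |\cD|=o(N).
\]

Let $|Z|\le p/\log^2p$. At most $d|Z|=O(N/\log^2p)$ arcs have their tails in $Z$. By Cauchy--Schwarz, the number of cycles of $\cC$ that meet $Z$ is at most
\[
(d|Z|\,\Sigma)^{1/2}=O(\ell N/\log p)=o(N).
\]
So the set $\cC_1$ of cycles of $\cC$ that lie in $H-Z$ has at least $N/6$ members.

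\medskip\noindent\textbf{A large minor.} The Gram matrix $G_1$ of $\cC_1$ has trace $\ell|\cC_1|$ and satisfies $\operatorname{tr}G_1^2\le\Sigma$. Its rank is therefore at least $(\operatorname{tr}G_1)^2/\operatorname{tr}G_1^2\ge N/(36K_2)$.

The greedy cycles of $H-Z$ of length at most $\ell$ span all of $\cC_1$, and at most $|\cD|$ of them lie outside $\cC_1$. So the set $\cC_2$ of greedy cycles in $\cC_1$ has $\Omega(N)$ members. It has at most $N$ members, since they are linearly independent.

Let $B$ be the incidence matrix of $\cC_2$. The eigenvalues of $BB^T$ have mean $\ell$ and mean square at most $\Sigma/|\cC_2|=O(\ell^2)$. By the Paley--Zygmund inequality, $\Omega(N)$ of them are at least $\ell/2$. The Cauchy--Binet formula then gives
\[
\sum_{|I|=|J|}(\det B_{I,J})^2=\det(I+BB^T)\ge(\ell/2)^{\Omega(N)}.
\]
The sum has at most $4^N$ terms and $\ell\to\infty$, so some minor of $B$ has absolute value $\ell^{\Omega(N)}$. Lemma \ref{lem:greedy} gives
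\[
\nu(H-Z)\ge\ell^{\Omega(N)}=\exp\big(\Omega(N\log\log p)\big).
\]
Since $N$ is at least half the original number of edges, this proves Lemma \ref{lem:perm}.\qed

\end{appendices}

\end{document}
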